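\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\E{{\rm E}}
\def\P{{\rm P}}
\def\re{{\rm e}}
\numberwithin{equation}{section}

\begin{document} \parskip=5pt plus1pt minus1pt \parindent=0pt
\title{Overlap between households and workplaces reduces Reed--Frost epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a stochastic SIR epidemic in a large population that is partitioned both into households and into workplaces. Initially all members of a household work together. Each individual is then moved to a random workplace with probability $\theta$, so $1-\theta$ measures the overlap of the two partitions. Ball, Britton and Neal conjectured that the limiting final size of a major outbreak increases with $\theta$. We prove this for the Reed--Frost model, in which the infectious period is constant. a) For all group sizes and all contact rates, both the probability and the size of a major outbreak increase with $\theta$ on the whole of $[0,1]$. b) The same holds when households and workplaces are replaced by any two contact networks having a common symmetry property. c) For two arbitrary networks, it holds on $[\frac12,1]$ when individuals move to positions of their own type. The proofs rest on two new correlation inequalities for percolation on randomly rewired graphs, to which the Harris inequality does not apply. The case of a random infectious period remains open.
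\end{abstract}

\section{Introduction}

Most people belong to several small groups within which infection spreads easily, and these groups overlap. For example, siblings attend the same school and students who share accommodation take the same classes. It is natural to expect overlap to hinder an epidemic, since it directs contacts towards people who have already been exposed. Whether this is always so matters both for modelling, where overlap is usually ignored, and for interventions that deliberately align one group structure with another.

The households model of Ball {\it et al.}~\cite{BMST} was extended by Ball and Neal~\cite{BN02} to include workplaces, with no two housemates working together. Patwardhan {\it et al.}~\cite{P23} investigated intermediate amounts of overlap by simulation. Ball, Britton and Neal~\cite{BBN24} introduced a model in which overlap is governed by a single parameter $\theta$, ranging from complete overlap at $\theta=0$ to none at $\theta=1$. They derived the limiting probability and size of a major outbreak, and found numerically that the size increases with $\theta$ and with the group sizes. In~\cite{BBN25} they proved monotonicity theorems for the simpler model with households only, and recorded monotonicity in the overlap as a conjecture (\cite{BBN25}, Section 6).

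The closest rigorous results all assume a constant infectious period. Ouboter {\it et al.}~\cite{OMT16} showed that the epidemic is larger at $\theta=1$ than at $\theta=0$ if all households, and all workplaces, have a common size. They also showed that this can fail otherwise. Miller~\cite{Miller09} compared a network containing triangles with its fully rewired version. Ball {\it et al.}~\cite{BBS13} proved monotonicity in a rewiring probability for a model in which whole households are rewired.

In this paper we prove the conjecture for the Reed--Frost model, for all values of the parameters (Theorem~\ref{thm:hw}). The result is a special case of a theorem on two-layer networks (Theorem~\ref{thm:sym}), and we also obtain a result for networks having no symmetry (Theorem~\ref{thm:gen}). The conjecture of \cite{BBN25} allows a random infectious period, and we do not settle that case.

The two extremes can be compared by coupling, because the network at $\theta=1$ is a cover of that at $\theta=0$, as in Benjamini and Schramm~\cite{BS96}. No such relation holds between two intermediate values of $\theta$. The difficulty comes from the fixed workplace size. Finding that a household member works elsewhere reveals that a stranger has taken their place, and that stranger gives the disease a further way out. Thus a partly explored workplace can be more favourable to the disease than a fresh one, and moving one more individual can be harmful to it. Such situations have to be set against others in which the move helps. We do this using an inequality of the type discovered by van den Berg and Kahn~\cite{vdBK01} (Theorem~\ref{thm:four}) and an inequality for the effect of a single move (Theorem~\ref{thm:close}). Both use the fact that the rest of the population is built from copies of the part under study.

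Section~\ref{sec:model} contains the model, the main results and a counter example for unequal group sizes. The two correlation inequalities are proved in Section~\ref{sec:corr} and the main results in Section~\ref{sec:proofs}. Section~\ref{sec:disc} gives a brief discussion.

\section{Model and main results}\label{sec:model}

\subsection{The households-workplaces model with tunable overlap}\label{sec:hw}

The following is the model of~\cite{BBN24} with a constant infectious period. Fix integers $h\ge2$ and $d\ge1$, and let $w=dh$. A population of size $N$ is divided into workplaces of size $w$, each made up of $d$ households of size $h$. Individuals are independently \emph{movers}, with probability $\theta$, or \emph{remainers}. The movers give up their places at work and are redistributed uniformly at random over the places so vacated. Households are not altered.

An infective is infectious for one unit of time. During that time they contact each housemate at rate $\beta_H/(h-1)$, each colleague at rate $\beta_W/(w-1)$ and each member of the population at rate $\beta_G/N$, according to independent Poisson processes. A contacted susceptible becomes infective, and recovery confers immunity. The epidemic starts from one individual chosen uniformly at random, and $N\to\infty$ with all other parameters held fixed.

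Since the infectious period is constant, the set infected through household and workplace contacts is distributed as a cluster in undirected bond percolation; see, for example, \cite{OMT16}, Section 3. We next describe the limit of this cluster, allowing more general contact structures.

\subsection{General communities and the limiting network}\label{sec:limit}

A \emph{community} is a finite set $V$, of size $w$, together with numbers $p^H_{ij}=p^H_{ji}$ and $p^W_{ij}=p^W_{ji}$ in $[0,1)$ for distinct $i,j\in V$. Give each $i\in V$ a home node $a_i$ and a work node $b_i$. We call $\{a_i,b_i\}$ \emph{pair} $i$, and write $\bar c$ for the other node in the pair of a node $c$. A \emph{complex} is a copy of these $2w$ nodes in which the edges $a_ia_j$ and $b_ib_j$ are open independently, with probabilities $p^H_{ij}$ and $p^W_{ij}$ respectively.

The network $\mathcal N_\theta$ is a tree of independent complexes. In the first complex, each pair is independently a mover, with probability $\theta$, or a remainer. The two nodes of a remainer are joined by a \emph{link}. Each node $c$ of a mover is linked to node $\bar c$ of a new complex, which is said to be \emph{entered} at $\bar c$. In a new complex the pair containing the entry node is a mover, and the other pairs are classified independently as before. The construction then continues from every node except the entry node. Every node lies on exactly one link, and the links represent individuals. This is the local limit of a population formed from many copies of $V$, in which movers are redistributed over the vacated places that carry their own label $i\in V$.

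Clusters are formed using open edges and links. Choose $o$ uniformly from $V$ and let $S_\theta\le\infty$ be the number of individuals in the cluster of node $a_o$ of the first complex. Let
\[
f_\theta(s)=\sum_{k=1}^\infty \P(S_\theta=k)s^k\qquad(0\le s\le1),
\]
and let $z(\theta)$ be the largest solution in $[0,1]$ of
\begin{equation}\label{eq:z}
1-z=f_\theta(\re^{-\beta_Gz}).
\end{equation}
Note that $z(\theta)=\P(S_\theta=\infty)$ when $\beta_G=0$. When $\beta_G>0$, we have $z(\theta)>0$ if and only if $R_*=\beta_G\E[S_\theta]>1$.

A community is \emph{symmetric} if, for any $j,k\in V$, some permutation of $V$ interchanges $j$ and $k$ and preserves both $p^H$ and $p^W$. In that case the labels play no role, and $S_\theta$ has the same distribution if movers are redistributed over all the vacated places.

For the model of Section~\ref{sec:hw}, $V$ is one of the original workplaces and $p^W_{ij}=1-\re^{-\beta_W/(w-1)}$. Further, $p^H_{ij}=1-\re^{-\beta_H/(h-1)}$ if $i$ and $j$ are housemates, and $p^H_{ij}=0$ otherwise. This community is symmetric. By \cite{BBN24}, Theorems 3.1 and 3.2 and Remark 3.3, the probability of a major outbreak (one infecting more than $\log N$ individuals) converges to $z(\theta)$. Moreover, if $z(\theta)>0$, the fraction infected by a major outbreak converges in probability to $z(\theta)$. For other communities we take \eqref{eq:z} as the definition of the limiting final size.

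\subsection{Main results}

Our first theorem establishes the conjecture for the Reed--Frost model.

\begin{theorem}\label{thm:hw}
Consider the households-workplaces model with any $h\ge2$, $d\ge1$, $\beta_H,\beta_W>0$ and $\beta_G\ge0$. If $0\le\theta<\theta'\le1$, then
\[
z(\theta)\le z(\theta'),
\]
and the inequality is strict unless both sides are zero.
\end{theorem}

Thus any reduction in overlap makes a major outbreak both more likely and larger, provided that one is possible afterwards. Also, as $\theta$ increases, the model passes at most once from subcritical to supercritical. Theorem~\ref{thm:hw} is derived from the following comparison of local outbreaks.

\begin{theorem}\label{thm:sym}
For any symmetric community and any $s\in[0,1]$, $f_\theta(s)$ is nonincreasing in $\theta\in[0,1]$. Hence $z(\theta)$ and $\E[S_\theta]$ are nondecreasing in $\theta\in[0,1]$.
\end{theorem}

Theorem~\ref{thm:sym} covers, for example, households nested within blocks of flats and classes nested within schools, provided the initial groups form a single hierarchy with constant sizes at each level. It also covers any community in which $V$ is a finite abelian group and $p^H_{ij},p^W_{ij}$ depend only on $i-j$, since $i\mapsto j+k-i$ interchanges $j$ and $k$. This includes spatial contacts on a circle or torus. Without symmetry we have the following.

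\begin{theorem}\label{thm:gen}
For an arbitrary community, the conclusions of Theorem~\ref{thm:sym} hold for $\theta\in[\frac12,1]$.
\end{theorem}

\subsection{A counter example with unequal group sizes}

In Theorem~\ref{thm:gen} it is essential that movers keep their labels. Otherwise, increasing $\theta$ also weakens any correlation between the sizes of an individual's two groups. This is the effect exploited in~\cite{OMT16}, and the following example shows that it can make an intermediate overlap worse than both extremes.

Let $V$ consist of a couple, who share a household and a workplace, and two people who live and work alone. Suppose that transmission within a group is certain and that movers are redistributed over all vacated places. Let $\mu$ be the mean number of further individuals reached by entering a complex at a uniformly chosen node. With probability $\frac12$ that node belongs to the couple, and one further individual is reached. If that individual is a remainer, a second one is reached. In either case exactly one new complex is entered. Hence $\mu=\frac12(2-\theta+\mu)$, so $\mu=2-\theta$ and
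\[
\E[S_\theta]=1+2\theta\mu+\tfrac12(1-\theta)\{1-\theta+2\theta(1+\mu)\}.
\]
This equals $\frac32$, $\frac{13}4$ and $3$ at $\theta=0$, $\frac12$ and $1$, respectively. Taking $\beta_G=0.32$ gives $R_*>1$ at $\theta=\frac12$, but $R_*<1$ at $\theta=0$ and at $\theta=1$. By monotone convergence, the same is true for transmission probabilities sufficiently close to one.

\section{Correlation inequalities}\label{sec:corr}

\subsection{Introduction}

In this section we study a single complex, with the rest of the network replaced by independent sources of infection at the movers. The proofs are by induction on the number of nodes, so we work with a class of models that is closed under deleting nodes. Throughout this section and the next, $0<\theta<1$ unless stated otherwise, and
\[
t=1-\theta .
\]
We use two classical results. Let $\Omega$ be a finite product of finite totally ordered sets and let $\nu$ be a product measure on $\Omega$. The \emph{Harris inequality}~\cite{Harris60} states that, if $\nu$ is a probability measure and $\psi_1,\dots,\psi_n\ge0$ are nonincreasing, then $\nu(\prod_i\psi_i)\ge\prod_i\nu(\psi_i)$. The \emph{four functions theorem} of Ahlswede and Daykin~\cite{AD78} states that, if $\psi_1,\dots,\psi_4\ge0$ satisfy
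$\psi_1(\omega)\psi_2(\omega')\le\psi_3(\omega\vee\omega')\psi_4(\omega\wedge\omega')$ for all $\omega,\omega'\in\Omega$, then $\nu(\psi_1)\nu(\psi_2)\le\nu(\psi_3)\nu(\psi_4)$.

\subsection{Paired networks}

A \emph{paired network} $G$ consists of a finite graph with a probability in $[0,1]$ on each edge, a collection of disjoint pairs $\{c,\bar c\}$ of nodes, and a number $\pi_c\in(0,1]$ for each paired node $c$. Edges are open with their given probabilities. Each pair is a remainer with probability $t$, in which case its nodes are linked. Otherwise it is a mover, there is no link, and each of its nodes $c$ is a \emph{seed} with probability $1-\pi_c$. All of these choices are independent.

For sets of nodes $X$ and $T$, let
\[
Q_G(X,T)=\P(\text{the cluster of $X$ contains no seed and no node of $T$}),
\]
and let $Q_G(X)=Q_G(X,\emptyset)$. This is nonincreasing in both $X$ and $T$, and is zero if they intersect. We omit braces from singletons and write $X+c$ for $X\cup\{c\}$.

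A pair is \emph{dissolved} by making its two nodes unpaired, so that it carries neither a link nor seeds. Let $G^c$ be $G$ with the pair of $c$ dissolved. Let $G-c$ be $G$ with the node $c$ deleted and its pair, if any, dissolved. We call $G$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\pi_c\le Q_{G^c}(\bar c)\qquad\text{for every paired node }c.
\end{equation}
In words, a mover's risk from outside is at least the risk it would face through its link as a remainer. Dissolving a pair or deleting a node cannot decrease the right-hand side of \eqref{eq:adm}, so both operations preserve admissibility.

We record three ways of removing a node $c$. Write $Q=Q_G$ and $Q'=Q_{G-c}$, with the convention that $c$ is dropped from the arguments of $Q'$.

First, suppose that $c\in T\setminus X$. Let $K$ consist of the nodes joined to $c$ by an open edge or a link, together with $\bar c$ if $c$ is paired and $\bar c$ is a seed. Nodes belong to $K$ independently, and
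\begin{equation}\label{eq:remT}
Q(X,T)=\E[Q'(X,T\cup K)].
\end{equation}
Secondly, suppose that $c\in X\setminus T$. Let $U$ consist of $X\setminus\{c\}$ and the nodes joined to $c$ by an open edge. If $c$ is unpaired then $Q(X,T)=\E[Q'(U,T)]$. If $c$ is paired then
\begin{equation}\label{eq:remX}
Q(X,T)=\E\left[t\,Q'(U+\bar c,T)+\theta\pi_c\,Q^*(U,T)\right],
\end{equation}
where $Q^*(U,T)=\pi_{\bar c}\,Q'(U,T)+(1-\pi_{\bar c})Q'(U,T+\bar c)$. Thirdly, if $c$ is paired and $c\notin Y$, then ignoring all paths that meet $c$ gives
\begin{equation}\label{eq:remY}
Q(Y)\le t\,Q'(Y)+\theta\,Q^*(Y).
\end{equation}

\subsection{An inequality of van den Berg--Kahn type}

For ordinary percolation, inequalities of the following form are due to van den Berg and Kahn~\cite{vdBK01} and van den Berg {\it et al.}~\cite{BHK06}. Cases 1 and 2 of the proof follow their induction. Their argument ends with the Harris inequality, which is not available here because links and seeds exclude one another. Instead we remove common nodes from both arguments of $Q$ until \eqref{eq:adm} can be used.

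\begin{theorem}\label{thm:four}
If $G$ is admissible then, for all sets of nodes $X,X',T,T'$,
\begin{equation}\label{eq:four}
Q(X,T)\,Q(X',T')\le Q(X\cup X',T\cap T')\,Q(X\cap X',T\cup T').
\end{equation}
\end{theorem}

\begin{proof}
We use induction on the number of nodes, the empty network being trivial. We may assume that $X\cap T=X'\cap T'=\emptyset$.

\emph{Case 1: there is a node $c\in T\cap T'$.} For any sets $K$ and $K'$, the induction hypothesis and the monotonicity of $Q'$ give
\begin{align*}
&Q'(X,T\cup K)\,Q'(X',T'\cup K')\\
&\qquad\le Q'\big(X\cup X',(T\cap T')\cup(K\cap K')\big)\,Q'\big(X\cap X',T\cup T'\cup K\cup K'\big).
\end{align*}
Now \eqref{eq:four} follows from \eqref{eq:remT} and the four functions theorem.

\emph{Case 2: there is a node $c\in X\cap X'$.} Let $\omega$ list the states of the edges at $c$, with closed below open. If $c$ is paired, give $\omega$ a further coordinate $\sigma\in\{-1,0,1\}$, whose values have weights $\theta\pi_c(1-\pi_{\bar c})$, $\theta\pi_c\pi_{\bar c}$ and $t$, respectively. Let $\nu$ be the resulting product measure. Let $K_\omega$ consist of the nodes joined to $c$ by an open edge, together with $\bar c$ if $\sigma=1$. Let $M_\omega=\{\bar c\}$ if $\sigma=-1$, and $M_\omega=\emptyset$ otherwise. By \eqref{eq:remX},
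\[
Q(X,T)=\sum_\omega\nu(\omega)\,Q'(X\cup K_\omega,T\cup M_\omega),
\]
and likewise for the other three terms in \eqref{eq:four}. Observe that
\begin{align*}
K_{\omega\vee\omega'}&=K_\omega\cup K_{\omega'},& M_{\omega\vee\omega'}&=M_\omega\cap M_{\omega'},\\
K_{\omega\wedge\omega'}&\subseteq K_\omega\cap K_{\omega'},& M_{\omega\wedge\omega'}&=M_\omega\cup M_{\omega'}.
\end{align*}
As in Case 1, the induction hypothesis and monotonicity verify the condition of the four functions theorem, and \eqref{eq:four} follows.

\emph{Case 3: $X\cap X'=T\cap T'=\emptyset$.} It suffices to show that $Q(X\cup X')\ge Q(X)Q(X')$. This is trivial if $X$ is empty, so choose $c\in X$ and define $U$ from $X$ as above. If $c$ is unpaired then, by induction,
\[
Q(X\cup X')=\E[Q'(U\cup X')]\ge\E[Q'(U)]\,Q'(X')\ge Q(X)Q(X').
\]
Suppose that $c$ is paired, and let $\alpha_1=Q'(U+\bar c)$ and $\alpha_2=\pi_cQ^*(U)$. By induction, $Q'((U+\bar c)\cup X')\ge\alpha_1Q'(X')$. By induction and the Harris inequality, $Q^*(U\cup X')\ge Q^*(U)Q^*(X')$. Hence, using \eqref{eq:remX},
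\[
Q(X\cup X')\ge\E\left[t\alpha_1Q'(X')+\theta\alpha_2Q^*(X')\right].
\]
Clearly $Q'(X')\ge Q^*(X')$. Also, by induction and admissibility,
\begin{equation}\label{eq:tilt}
Q'(U+\bar c)\ge Q'(\bar c)\,Q'(U)\ge\pi_c\,Q'(U),
\end{equation}
so $\alpha_1\ge\alpha_2$. Chebyshev's sum inequality therefore yields
\[
Q(X\cup X')\ge\E[t\alpha_1+\theta\alpha_2]\,\{tQ'(X')+\theta Q^*(X')\}\ge Q(X)Q(X'),
\]
where the last step uses \eqref{eq:remX} and \eqref{eq:remY}.
\end{proof}

\begin{remark}
Admissibility cannot be omitted. Take two pairs $\{a_1,b_1\}$ and $\{a_2,b_2\}$ and a single edge $b_1b_2$, which is always open. Let $\pi_{a_i}=1$ and $\pi_{b_i}=\frac12$ $(i=1,2)$. Then $Q(a_1)=Q(a_2)=1-\frac12t\theta$, while $Q(\{a_1,a_2\})=1-t\theta<Q(a_1)Q(a_2)$.
\end{remark}

We also need a version in which $T$ is random. Given a vector $m=(m_c)$ with entries in $[0,1]$, \emph{mark} each node $c$ independently with probability $1-m_c$. Let $Q(X,m)=\E[Q(X,T)]$, where $T$ is the set of marked nodes.

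\begin{cor}\label{cor:marks}
If $G$ is admissible then
\[
Q(X,m)\,Q(X',m')\le Q(X\cup X',m\vee m')\,Q(X\cap X',m\wedge m').
\]
\end{cor}

\begin{proof}
Attach to each node $c$ two new unpaired leaves, by edges that are closed with probabilities $m_c\vee m_c'$ and $(m_c\wedge m_c')/(m_c\vee m_c')$, respectively, where $0/0=0$. This does not affect \eqref{eq:adm}. Put the first leaf in both $T$ and $T'$. Put the second in $T$ alone if $m_c\le m_c'$, and in $T'$ alone otherwise. Now apply Theorem~\ref{thm:four}.
\end{proof}

\subsection{The effect of moving one individual}

Fix a pair $\{a,b\}$ of $G$. Let $L(X,T)$ be the probability defining $Q(X,T)$, conditional upon this pair being a remainer. For $I\subseteq\{a,b\}$, let $\phi_I(X,T)$ be the probability in $G^a$ that the cluster of $X$ contains no seed and no node of $T$, and meets $\{a,b\}$ in precisely $I$. Define the polynomial
\[
\Phi(X,T;\xi,\eta)=\phi_\emptyset+\xi\,\phi_{\{a\}}+\eta\,\phi_{\{b\}}+\xi\eta\,\phi_{\{a,b\}}.
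\]
Writing $\pi=(\pi_a,\pi_b)$, we have
\begin{equation}\label{eq:split}
Q(X,T)=t\,L(X,T)+\theta\,\Phi(X,T;\pi).
\end{equation}
Finally, let
\[
\zeta(T)=\big(Q_{G^a}(b,T),\,Q_{G^a}(a,T)\big).
\]
As before, $T$ is omitted when it is empty, and replacing $T$ by $m$ denotes an average over the marked set. The next theorem says that $X$ is at greater risk if the link $ab$ is cut and each of its ends is joined to an independent copy of the network.

\begin{theorem}\label{thm:close}
If $G$ is admissible then, for all $X$ and $m$,
\begin{equation}\label{eq:close}
L(X,m)\ge\Phi\big(X,m;\zeta(m)\big).
\end{equation}
\end{theorem}

\begin{proof}
The functions $\phi_I(X,T)$ and both coordinates of $\zeta(T)$ are nonincreasing in $T$. By the Harris inequality, it is therefore enough to prove that
\begin{equation}\label{eq:closeT}
L(X,T)\ge\Phi\big(X,T;\zeta(T)\big)
\end{equation}
for every fixed $T$. We use induction on the number of nodes, and may assume that $X\cap T=\emptyset$. Cases 2 and 3 below cover the network having just two nodes.

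\emph{Case 1: there is a node $c\in T\setminus\{a,b\}$.} The identity \eqref{eq:remT} holds also for $L$, for each $\phi_I$ and for $\zeta$. Nodes belong to $T\cup K$ independently, so \eqref{eq:closeT} is an instance of \eqref{eq:close} for $G-c$.

\emph{Case 2: $\emptyset\ne T\subseteq\{a,b\}$.} Suppose, say, that $a\in T$. Then $\phi_{\{a\}}$, $\phi_{\{a,b\}}$ and the second coordinate of $\zeta(T)$ all vanish, and both sides of \eqref{eq:closeT} equal $\phi_\emptyset$.

\emph{Case 3: $T=\emptyset$ and $X\subseteq\{a,b\}$.} The claim is immediate if $X$ is $\emptyset$ or $\{a,b\}$. If $X=\{a\}$, Theorem~\ref{thm:four} gives
\[
L(a)=Q_{G^a}(\{a,b\})\ge Q_{G^a}(b)\,Q_{G^a}(a)\ge\Phi(a;\zeta).
\]
The case $X=\{b\}$ is the same.

\emph{Case 4: $T=\emptyset$ and there is a node $c\in X\setminus\{a,b\}$.} Use primes and stars on $L$, $\Phi$ and $\zeta$ in the same way as on $Q$. If $c$ is unpaired then $\zeta'\ge\zeta$, so by induction
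\[
L(X)=\E[L'(U)]\ge\E[\Phi'(U;\zeta')]\ge\E[\Phi'(U;\zeta)]=\Phi(X;\zeta).
\]
Suppose that $c$ is paired and let $\bar\zeta=t\zeta'+\theta\zeta^*$. Then $\zeta^*\le\bar\zeta\le\zeta'$, and \eqref{eq:adm} and \eqref{eq:remY} give $\pi\le\zeta\le\bar\zeta$. For fixed $U$, define the polynomials
\[
A(\cdot)=\Phi'(U+\bar c;\cdot),\qquad B(\cdot)=\pi_c\Phi'(U;\cdot),\qquad B^*(\cdot)=\pi_c\Phi^*(U;\cdot).
\]
The identity \eqref{eq:remX} holds also for $L$ and for $\Phi(\,\cdot\,;\bar\zeta)$, and $\Phi(X;\bar\zeta)\ge\Phi(X;\zeta)$. Hence it suffices to prove that
\begin{equation}\label{eq:goal}
t\,L'(U+\bar c)+\theta\pi_cL^*(U)\ge t\,A(\bar\zeta)+\theta B^*(\bar\zeta).
\end{equation}

We first bound the shortfall in the second term. By \eqref{eq:close} for $G-c$, we have $\pi_cL^*(U)\ge B^*(\zeta^*)$. Both $B$ and $B-B^*$ have nonnegative coefficients. In particular, $B$ is convex on the segment from $\zeta^*$ to $\zeta'$. Thus
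\[
\theta\{B^*(\bar\zeta)-\pi_cL^*(U)\}\le\theta\{B(\bar\zeta)-B(\zeta^*)\}\le t\{B(\zeta')-B(\bar\zeta)\},
\]
and \eqref{eq:goal} will follow from
\begin{equation}\label{eq:goal2}
L'(U+\bar c)-A(\bar\zeta)\ge B(\zeta')-B(\bar\zeta).
\end{equation}

On $(0,1]^2$, the polynomial $B$ is positive and the ratio $A/B$ is nondecreasing. The latter follows from Corollary~\ref{cor:marks}, applied in $(G-c)^a$ to the sets $U+\bar c$ and $U$, with marks at $a$ and $b$ only. There are now two possibilities.

Suppose that $A(\bar\zeta)\ge B(\bar\zeta)$. Then
\[
A(\zeta')-A(\bar\zeta)\ge\frac{A(\bar\zeta)}{B(\bar\zeta)}\{B(\zeta')-B(\bar\zeta)\}\ge B(\zeta')-B(\bar\zeta).
\]
By induction $L'(U+\bar c)\ge A(\zeta')$, so \eqref{eq:goal2} holds.

Suppose instead that $A(\bar\zeta)<B(\bar\zeta)$. Then $A(\pi)<B(\pi)$, since $\pi\le\bar\zeta$. Inequality \eqref{eq:tilt} holds by Theorem~\ref{thm:four}, and by \eqref{eq:split} it reads
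\[
t\,L'(U+\bar c)+\theta A(\pi)\ge t\pi_cL'(U)+\theta B(\pi).
\]
Hence $L'(U+\bar c)\ge\pi_cL'(U)\ge B(\zeta')$, the last step being the induction hypothesis. As $A(\bar\zeta)<B(\bar\zeta)$, we again obtain \eqref{eq:goal2}.
\end{proof}

\section{Proofs of Theorems \ref{thm:hw}, \ref{thm:sym} and \ref{thm:gen}}\label{sec:proofs}

\subsection{Introduction}

We fix $s\in(0,1)$ and differentiate $f_\theta(s)$ with respect to $\theta$. The derivative has a contribution from the first complex and a contribution from the complexes attached to it. In Section~\ref{sec:fp} we show that the former has the required sign, with an explicit margin. The latter is harder, because a complex that has been entered is known to contain a mover. Section~\ref{sec:entry} bounds the loss that this can cause. In Sections~\ref{sec:gen} and~\ref{sec:sym} we show that the total loss does not exceed the margin. The community is arbitrary until Section~\ref{sec:sym}.

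\subsection{The fixed point equations}\label{sec:fp}

Mark each node of $\mathcal N_\theta$ independently with probability $1-\sqrt s$. An individual has two nodes, so $f_\theta(s)$ is the probability that the cluster of $a_o$ contains no mark. For a node $e$, consider a complex entered at $e$ together with all of its descendants. Let $q_e$ be the probability that the cluster of $e$ in this subnetwork contains no mark, and let $g_e=1-q_e$. Then $0<q_e\le\sqrt s$, since $e$ may be isolated and must itself be unmarked.

Let $G$ be the paired network formed by one complex, with $\pi_c=q_{\bar c}$. A seed at $c$ stands for a mark reached through the link at $c$. Write $\P_k$ for probabilities in $G$ with pair $k$ dissolved, and $\P_{jk}$ when pairs $j$ and $k$ are both dissolved. Nodes are always marked as above. A set \emph{escapes} if its cluster contains no seed and no mark. A node $c$ of a dissolved pair is \emph{exposed} if it receives an additional, independent mark with probability $1-\pi_c$.

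For $e$ in pair $k$, the branching structure of $\mathcal N_\theta$ gives
\begin{equation}\label{eq:fp}
q_e=F_e(\theta,q):=\P_k(e\text{ escapes when }\bar e\text{ is exposed}).
\end{equation}
Let $r_e=r_{\bar e}=\P_k(e\leftrightarrow\bar e,\ e\text{ escapes})$, where $\leftrightarrow$ denotes membership of the same cluster. Since $\pi_{\bar e}=q_e$, equation \eqref{eq:fp} is equivalent to
\begin{equation}\label{eq:margin}
\P_k(e\text{ escapes})=q_e+r_eg_e.
\end{equation}
In particular $\pi_{\bar e}\le Q_{G^e}(e)$. Thus $G$ is admissible, and the results of Section~\ref{sec:corr} apply to $G$ with any of its pairs dissolved.

Each $F_e$ is a polynomial in $(\theta,q)$. For $\theta\in[0,1]$ its coefficients as a polynomial in $q$ are nonnegative, and $F_e(\theta,\mathbf 1)\le\sqrt s$. Let $J$ be the Jacobian matrix of $F$ with respect to $q$ at a fixed point $q$ in the unit cube. Then $q+Jg\le F(\theta,\mathbf 1)<\mathbf 1$, so
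\begin{equation}\label{eq:euler}
Jg<g\qquad\text{in every coordinate.}
\end{equation}
Hence $J$ has spectral radius less than one and $(I-J)^{-1}$ has nonnegative entries. The monotone map $F(\theta,\cdot)$ has a largest fixed point $\hat q$ in the unit cube, with Jacobian matrix $\hat J$ say. Any other fixed point satisfies $0\le\hat q-q\le\hat J(\hat q-q)$, so the fixed point is unique. It follows that $q$, and with it $f_\theta(s)$, is continuous in $\theta\in[0,1]$. Both are smooth on $(0,1)$ by the implicit function theorem. Let
\[
v_e=-\frac{{\rm d}q_e}{{\rm d}\theta}.
\]

\begin{lem}\label{lem:root}
Suppose that
\begin{equation}\label{eq:suff}
\theta v_e+r_eg_e\ge0\qquad\text{for every node }e.
\end{equation}
Then
\[
-\frac{\partial f_\theta(s)}{\partial\theta}\ge\frac1w\sum_{o\in V}r_{a_o}^3\,g_{a_o}\,g_{b_o}\ge0.
\]
\end{lem}

\begin{proof}
We have $f_\theta(s)=w^{-1}\sum_o f_{\theta,o}$, where $f_{\theta,o}$ is the probability that $a_o$ escapes in $G$. Let $L_j$ and $\Phi_j$ be the quantities in Theorem~\ref{thm:close} for $X=\{a_o\}$ and the pair $\{a_j,b_j\}$. Let $\partial_1\Phi_j$ and $\partial_2\Phi_j$, which are nonnegative, be the partial derivatives of $\Phi_j$ at $(\pi_{a_j},\pi_{b_j})=(q_{b_j},q_{a_j})$. By \eqref{eq:split} and the chain rule,
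\[
-\frac{{\rm d}f_{\theta,o}}{{\rm d}\theta}=\sum_{j\in V}\left\{L_j-\Phi_j(q_{b_j},q_{a_j})+\theta v_{b_j}\partial_1\Phi_j+\theta v_{a_j}\partial_2\Phi_j\right\}.
\]
Theorem~\ref{thm:close} and \eqref{eq:margin} give $L_j\ge\Phi_j(q_{b_j}+r_{b_j}g_{b_j},\,q_{a_j}+r_{a_j}g_{a_j})$. The $j$th term is therefore at least
\[
(\theta v_{b_j}+r_{b_j}g_{b_j})\,\partial_1\Phi_j+(\theta v_{a_j}+r_{a_j}g_{a_j})\,\partial_2\Phi_j+r_{a_j}^2g_{a_j}g_{b_j}\,\partial_1\partial_2\Phi_j .
\]
All three summands are nonnegative, and $\partial_1\partial_2\Phi_o=r_{a_o}$.
\end{proof}

\subsection{A complex entered through a mover}\label{sec:entry}

Let $e$ belong to pair $k$ and let $j\ne k$. Let $F_e^{jR}$ and $F_e^{jM}$ be the probability in \eqref{eq:fp} conditional upon pair $j$ being a remainer and a mover, respectively. Put
\[
D_e^j=F_e^{jR}-F_e^{jM},\qquad\text{so that}\qquad F_e^{jM}=q_e-tD_e^j.
\]
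For $c$ in pair $j$, let
\[
\tau_{ec}=\P_{jk}(e\leftrightarrow c,\ e\text{ escapes when $\bar e$ and $\bar c$ are exposed}).
\]
Then $\tau_{ec}=\tau_{ce}$, and $\tau_{ec}$ is the derivative of $F_e^{jM}$ with respect to $\pi_c=q_{\bar c}$. Hence $J_{e\bar c}=\theta\tau_{ec}$, while $J_{ee}=r_e$ and $J_{e\bar e}=0$. Differentiating \eqref{eq:fp} gives
\begin{equation}\label{eq:lin}
v_e-(Jv)_e=\sum_{j\ne k}D_e^j.
\end{equation}
We do not show that each $D_e^j$ is nonnegative. Instead we bound its negative part in terms of
\[
\varepsilon_{ec}=(q_{\bar c}-\xi_{ec})^+,\qquad\text{where}\qquad\xi_{ec}=\P_{jk}(\bar c\text{ escapes when }\bar e\text{ is exposed}).
\]
This measures how much riskier the node $\bar c$ is in the present complex than in a fresh one.

\begin{lem}\label{lem:entry}
Let $e$ belong to pair $k$ and $c$ to pair $j\ne k$. Then
\begin{itemize}
\item[(a)] $-D_e^j\le\tau_{ec}\,\varepsilon_{ec}+\tau_{e\bar c}\,\varepsilon_{e\bar c}$;
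\item[(b)] $\varepsilon_{ec}\le t\,(D_{\bar c}^k)^+$;
\item[(c)] $t\,\tau_{ec}\,\varepsilon_{ec}\le r_eg_e$;
\item[(d)] if $D_e^j\le0$, then $\tau_{ec}\,g_{\bar c}\le g_e$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Apply Theorem~\ref{thm:close} with pair $k$ dissolved, $\bar e$ exposed, $X=\{e\}$ and $(a,b)=(c,\bar c)$. If $\Phi$ is the corresponding polynomial, then $F_e^{jM}=\Phi(\pi_c,\pi_{\bar c})$ and
\[
F_e^{jR}\ge\Phi(\xi_{ec},\xi_{e\bar c})\ge\Phi(\pi_c-\varepsilon_{ec},\pi_{\bar c}-\varepsilon_{e\bar c})\ge F_e^{jM}-\tau_{ec}\varepsilon_{ec}-\tau_{e\bar c}\varepsilon_{e\bar c}.
\]

(b) The quantity $F_{\bar c}^{kM}$ is the $\P_{jk}$-probability that $\bar c$ escapes when $c$, $e$ and $\bar e$ are all exposed. Hence $\xi_{ec}\ge F_{\bar c}^{kM}=q_{\bar c}-tD_{\bar c}^k$.

(c) Let
\[
H=\P_{jk}(c\leftrightarrow e,\ c\text{ escapes}),\qquad\bar H=\P_{jk}(\bar c\leftrightarrow\bar e,\ \bar c\text{ escapes}).
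\]
Clearly $\tau_{ec}\le H$. Also $\xi_{ec}=\P_{jk}(\bar c\text{ escapes})-g_e\bar H\ge q_{\bar c}-g_e\bar H$, so $\varepsilon_{ec}\le g_e\bar H$. It remains to show that $tH\bar H\le r_e$.

Write $\P^X$ for $\P_{jk}$ conditioned on the escape of $X$, and $\mathcal C$ for the cluster of $X$. Setting $m_y=0$ amounts to requiring that $y\notin\mathcal C$. Thus Corollary~\ref{cor:marks} shows that $\P^X(y\in\mathcal C)$ is nondecreasing in $X$. It also shows that any two events of the form $\{y\notin\mathcal C\}$, and hence their complements, are positively correlated under $\P^X$. Therefore
\[
\P^{\{c,\bar c\}}(e,\bar e\in\mathcal C)\ge\P^{\{c\}}(e\in\mathcal C)\,\P^{\{\bar c\}}(\bar e\in\mathcal C).
\]
By the same corollary, $\P_{jk}(\{c,\bar c\}\text{ escapes})\ge\P_{jk}(c\text{ escapes})\,\P_{jk}(\bar c\text{ escapes})$. Multiplying these inequalities gives
\[
\P_{jk}\big(\{c,\bar c\}\text{ escapes and its cluster contains $e$ and $\bar e$}\big)\ge H\bar H.
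\]
If this event occurs and $c$ is linked to $\bar c$, then $e\leftrightarrow\bar e$ and $e$ escapes. Hence $r_e\ge tH\bar H$.

(d) With $\Phi$ as in (a), $q_e\le F_e^{jM}=\Phi(1,\pi_{\bar c})-\tau_{ec}g_{\bar c}\le1-\tau_{ec}g_{\bar c}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}\label{sec:gen}

Let $\theta\ge\frac12$, so $t\le\theta$. For $e$ in pair $k$, put $u_e=\sum_{j\ne k}(D_e^j)^+$. By Lemma~\ref{lem:entry}(a) and (b),
\[
\sum_{j\ne k}D_e^j\ge u_e-\sum_{c\notin\{e,\bar e\}}t\,\tau_{ec}\,u_{\bar c}\ge u_e-(Ju)_e.
\]
Since $(I-J)^{-1}$ is nonnegative, \eqref{eq:lin} yields $v\ge u\ge0$, so \eqref{eq:suff} holds. By Lemma~\ref{lem:root} and continuity, $f_\theta(s)$ is nonincreasing in $\theta\in[\frac12,1]$ for each $s\in(0,1)$. This extends to $s\in[0,1]$, because $f_\theta$ is continuous there.

The claim for $\E[S_\theta]=\lim_{s\uparrow1}(1-f_\theta(s))/(1-s)$ is immediate. For the claim about $z$, let $\theta<\theta'$. The continuous function
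\begin{equation}\label{eq:ivt}
x\mapsto1-f_{\theta'}(\re^{-\beta_Gx})-x
\end{equation}
is nonnegative at $x=z(\theta)$ and nonpositive at $x=1$. It therefore has a zero in $[z(\theta),1]$, whence $z(\theta')\ge z(\theta)$. \qed

\subsection{Proof of Theorem \ref{thm:sym}}\label{sec:sym}

Suppose that the community is symmetric. By the argument just given, it suffices to prove \eqref{eq:suff} for every $\theta\in(0,1)$.

The quantities $q_e$, $g_e$ and $v_e$ now depend only on whether $e$ is a home node or a work node, and we index them by $a$ and $b$ accordingly. All of the $r_e$ have a common value $r$. Fix $k\in V$ and, for $j\ne k$, write
\[
D_a^j=D_{a_k}^j,\qquad D_b^j=D_{b_k}^j,\qquad\tau_a^j=\tau_{a_ka_j},\qquad\tau_b^j=\tau_{b_kb_j}.
\]
A permutation interchanging $j$ and $k$ shows that
\begin{equation}\label{eq:swap}
D_{a_j}^k=D_a^j,\qquad D_{b_j}^k=D_b^j,\qquad\tau_{a_kb_j}=\tau_{a_jb_k}=\tau_{b_ka_j}.
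\end{equation}
Let
\[
\delta=1-r-\theta\sum_{j\ne k}\tau_{a_kb_j},\qquad\kappa_a=\theta\sum_{j\ne k}\tau_a^j,\qquad\kappa_b=\theta\sum_{j\ne k}\tau_b^j.
\]
By the last identity in \eqref{eq:swap}, the inequalities \eqref{eq:euler} become
\begin{equation}\label{eq:euler2}
\kappa_ag_b<\delta g_a,\qquad\kappa_bg_a<\delta g_b.
\end{equation}
Thus $\delta>0$ and $\Delta=\delta^2-\kappa_a\kappa_b>0$. Similarly, \eqref{eq:lin} becomes
\[
\delta v_a-\kappa_av_b=\sum_{j\ne k}D_a^j,\qquad\delta v_b-\kappa_bv_a=\sum_{j\ne k}D_b^j.
\]
Its solution is $v_a=\sum_{j\ne k}v_a^j$ and $v_b=\sum_{j\ne k}v_b^j$, where
\begin{equation}\label{eq:vj}
v_a^j=\frac{\delta D_a^j+\kappa_aD_b^j}{\Delta},\qquad v_b^j=\frac{\kappa_bD_a^j+\delta D_b^j}{\Delta}.
\end{equation}
We bound both the size and the number of the negative terms $v_a^j$.

Suppose that $D_a^j<0$. Then $\varepsilon_{a_kb_j}=0$, by Lemma~\ref{lem:entry}(b) and \eqref{eq:swap}. Part (a) of the lemma gives $-D_a^j\le\tau_a^j\varepsilon_{a_ka_j}$. By (b) and (c), it follows that $\tau_a^j>0$, $D_b^j>0$ and
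\begin{equation}\label{eq:two}
-D_a^j\le t\,\tau_a^jD_b^j,\qquad-t\,D_a^j\le rg_a.
\end{equation}
Part (d) gives $\tau_a^jg_b\le g_a$, so $\kappa_b\tau_a^j<\delta$ by \eqref{eq:euler2}. Substituting the first bound in \eqref{eq:two} into \eqref{eq:vj} now yields
\begin{equation}\label{eq:three}
v_b^j\ge\frac{(\delta-t\kappa_b\tau_a^j)D_b^j}{\Delta}\ge0,\qquad v_a^j\ge\frac{(\kappa_a-t\delta\tau_a^j)D_b^j}{\Delta}.
\end{equation}
Since $\delta v_a^j=D_a^j+\kappa_av_b^j$, the second bound in \eqref{eq:two} then gives
\begin{equation}\label{eq:size}
v_a^j\ge-\frac{rg_a}{t\delta}.
\end{equation}

The same argument with $a$ and $b$ interchanged shows that $v_a^j\ge0$ whenever $D_b^j<0$. Clearly $v_a^j\ge0$ also when $D_a^j$ and $D_b^j$ are both nonnegative.

Let $n_0$ be the number of $j$ with $v_a^j<0$, and suppose that $n_0\ge1$. Each such $j$ must have $D_a^j<0$. Hence it satisfies \eqref{eq:size} and, by \eqref{eq:three}, $t\delta\tau_a^j>\kappa_a>0$. Summing over these $j$ gives
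\[
t\delta\kappa_a=\theta\sum_{j\ne k}t\delta\tau_a^j\ge\theta n_0\kappa_a,
\]
so $\theta n_0\le t\delta$. This holds trivially when $n_0=0$. Therefore
\[
\theta v_a\ge-\theta n_0\,\frac{rg_a}{t\delta}\ge-rg_a.
\]
In the same way $\theta v_b\ge-rg_b$, and \eqref{eq:suff} is proved. \qed

\subsection{Proof of Theorem \ref{thm:hw}}

In view of Theorem~\ref{thm:sym}, we need only show that $z(\theta')>z(\theta)$ when $z(\theta)>0$. Let $j$ be a housemate of $k$. The event defining $r$ occurs if pair $j$ is a remainer, the edges $a_ka_j$ and $b_kb_j$ are open, all other edges at these four nodes are closed, and none of the four nodes is marked. Hence $r\ge\gamma(1-\theta)s^2$, where $\gamma>0$ depends on neither $\theta$ nor $s$. Integrating the bound in Lemma~\ref{lem:root}, and showing the arguments of $g_a$ and $g_b$, we obtain
\begin{equation}\label{eq:strict}
f_\theta(s)-f_{\theta'}(s)\ge\gamma^3s^6\int_\theta^{\theta'}(1-x)^3g_a(x,s)\,g_b(x,s)\,{\rm d}x>0\qquad(0<s<1).
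\end{equation}
If $\beta_G>0$, take $s=\re^{-\beta_Gz(\theta)}$. The function \eqref{eq:ivt} is then strictly positive at $z(\theta)$, so $z(\theta')>z(\theta)$.

If $\beta_G=0$, then $\P(S_x=\infty)\ge z(\theta)>0$ for all $x\in(\theta,\theta')$. For such $x$, at least one of the two kinds of entry node has an infinite cluster with positive probability. The same then holds for the other kind, since an entry node may have an open edge to a mover, whose link leads to an entry of the opposite kind. An infinite cluster contains a mark almost surely, so $g_a(x,s)g_b(x,s)$ is bounded away from zero as $s\uparrow1$. Applying Fatou's lemma to \eqref{eq:strict} gives $z(\theta')-z(\theta)=f_\theta(1)-f_{\theta'}(1)>0$. \qed

\section{Discussion}\label{sec:disc}

We have shown that, in the Reed--Frost households-workplaces model, every increase in overlap reduces both the probability and the size of a major outbreak, until they reach zero. Consequently, a partial alignment of the two group structures is never counterproductive. Further, bounds on the amount of overlap translate directly into bounds on the final size. Theorem~\ref{thm:sym} shows that these conclusions do not depend on homogeneous mixing within groups.

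The constant infectious period enters in two places. It makes the edges at a node independent of one another and of the mover status, which is needed in Section~\ref{sec:corr}. It also makes connections undirected, which gives $\tau_{ec}=\tau_{ce}$ and hence the common coefficient $\delta$ in Section~\ref{sec:sym}. With a random infectious period, the household and workplace contacts of a remainer are dependent and both properties are lost. The numerical results in~\cite{BBN24} support the conjecture for exponential infectious periods, but a proof would need further ideas.

Two other questions remain open. One is whether Theorem~\ref{thm:gen} extends to $\theta<\frac12$. The other, raised in~\cite{BBN25}, is whether the final size increases with $h$ and $d$ when the group structures overlap. Theorems~\ref{thm:four} and~\ref{thm:close} require neither symmetry nor a division of the nodes into two layers, so they are also available for other models in which clustering is tuned by rewiring.

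\end{document}
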